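\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Perfect $2$-colorings of Hamming graphs\\ of the least possible dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$. We solve the existence problem for perfect $(b,c)$-colorings of the Hamming graph $H(n,q)$ when $c$ is large in terms of $q$ and $b$ is large in terms of $q$ and $c$. Such a coloring exists if and only if $(b+c)/\gcd(b,c)$ is a power of $p$ and $n(q-1)\ge b$. As a consequence, in this range the Bierbrauer--Friedman bound on the size of an orthogonal array is attained whenever it is an integer.
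\end{abstract}

\section{Introduction}

The \emph{Hamming graph} $H(n,q)$ has the words of length $n$ over $q$ symbols as vertices, two words being adjacent if they differ in one position. A \emph{perfect $(b,c)$-coloring} of $H(n,q)$, where $b,c\ge1$, is a coloring of the vertices with colors $1$ and $2$ in which every vertex of color $1$ has exactly $b$ neighbors of color $2$, and every vertex of color $2$ has exactly $c$ neighbors of color $1$. The first color then induces a regular graph of degree $a=n(q-1)-b$.

A dummy coordinate does not change $b$ and $c$. So the existence problem, posed for general $q$ by Bespalov, Krotov, Matiushev, Taranenko, and Vorob'ev \cite{BKMTV}, is to find the least $n$, if there is any, for which a $(b,c)$-coloring exists. Two conditions are clearly necessary. The degree $a$ is nonnegative, and the size $q^nc/(b+c)$ of the first color is an integer. We show that for prime powers these conditions are asymptotically sufficient.

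\begin{theorem}\label{main}
Let $q$ be a power of a prime $p$. There is $c_0=c_0(q)$ such that for every $c\ge c_0$ and every $b\ge b_0(q,c)$, a perfect $(b,c)$-coloring of $H(n,q)$ exists if and only if
\[
\frac{b+c}{\gcd(b,c)}\ \text{ is a power of }p\qquad\text{and}\qquad n\ge\frac b{q-1}.
\]
\end{theorem}

For $q=2$, this follows from a construction of Fon-Der-Flaass \cite{FDF}. He partitions the first color into edges by K\"onig's theorem and uses them to lower $a$ by one, keeping $c$. For $q>2$, the analogous step needs a partition of the color into lines, and there is no reason for one to exist. The general upper bound of \cite{BKMTV} on the least $n$ is $(b+c-\gcd(b,c))/(q-1)$, and it requires $(b+c)/\gcd(b,c)$ to be a power of $q$. For other powers of $p$, even the existence for some $n$ is left there as a conjecture. Additive colorings were later studied by Krotov and Mogilnykh \cite{KM}. For them and for unions of their cosets, coprime $b$ and $c$ force $b+c$ to be a power of $q$ when the number of cosets is prime to $p$.

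The case $a=0$ is singled out in \cite{BKMTV} as an open problem. It corresponds to the orthogonal arrays that attain the Bierbrauer--Friedman bound \cite{Bier,Fried,Pot}. At that time, for odd prime $q$, all known parameters with $a=0$ came from perfect codes. Goryainov and Krotov \cite{GK} have since found two new parameter sets with $a=0$ by a search in small binary and ternary Cayley graphs. Theorem~\ref{main} gives the following answer.

\begin{corollary}\label{oa}
Let $q$ be a prime power and $c\ge c_0(q)$. Let $n$ be sufficiently large, and let $\tau$ be an integer with $q(\tau+1)-(q-1)n=c$. A $q$-ary orthogonal array of length $n$ and strength $\tau$ that attains the Bierbrauer--Friedman bound
\[
|C|\ge q^n\Bigl(1-\frac{(q-1)n}{q(\tau+1)}\Bigr)
\]
exists if and only if the right-hand side is an integer.
\end{corollary}

In an important special case, the condition on $c$ can be made explicit.

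\begin{theorem}\label{explicit}
Let $q$ be a prime power, and let $c=tv$ with integers $t\ge1$ and $v\ge 3q$. For all sufficiently large $K$ and $b=tq^K-c$, there is a perfect $(b,c)$-coloring of $H(\lceil b/(q-1)\rceil,q)$. For $q=3$ and $t=1$, the same holds for every odd $c$.
\end{theorem}

The idea of lowering $a$ step by step is due to Fon-Der-Flaass, and our splitting construction descends from his and from its $q$-ary version in \cite{BKMTV}. The new point is the object along which a color is split. Instead of a line, we use any $q$ points of a Cayley graph such that all directions in their affine span are generators. Unlike lines, such sets can be created in a prescribed pattern, and they survive a splitting along other such sets.

The paper is organized as follows. Section~\ref{s:pre} restates the problem in terms of weighted tilings of vector spaces. Section~\ref{s:des} provides the designs that serve as patterns. Section~\ref{s:con} contains three constructions, and Section~\ref{s:par} combines them to prove the results above.

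\section{Definitions and first observations}\label{s:pre}

Throughout, $q=p^s$ and $c\ge1$ are fixed, and the vertex set of $H(n,q)$ is $\F_q^n$. We write $1_S$ for the indicator function of a set $S$, and $[P]$ for the truth value of a statement $P$.

\begin{lemma}\label{cover}
Let $C$ be a nonempty subset of an abelian group $G$, and let $\psi_1,\dots,\psi_n:\F_q\to G$ be additive maps. Suppose that the number of pairs $(i,z)$ with $z\ne0$ and $y+\psi_i(z)\in C$ equals $a$ for all $y\in C$ and equals $c$ for all $y\notin C$. If $b=n(q-1)-a>0$, then $H(n,q)$ has a perfect $(b,c)$-coloring.
\end{lemma}

\begin{proof}
Fix $x_0\in C$ and give $(z_1,\dots,z_n)$ the color $1$ if and only if $x_0+\sum_i\psi_i(z_i)\in C$.
\end{proof}

A \emph{tiling} is a triple $(V,w,C)$, where $V$ is a finite vector space over $\F_q$, $C\subseteq V$, and $w:V\to\mathbb Z_{\ge0}$ satisfies $w(zg)=w(g)$ for all $z\in\F_q^*$ and
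\begin{equation}\label{til}
\sum_{x\in C}w(y-x)=c\qquad\text{for all }y\in V .
\end{equation}
Its \emph{size} is $N=\sum_g w(g)$, and its \emph{slack} is $\sigma=w(0)\le c$. A \emph{list of generators} is a list of nonzero vectors with exactly $w(g)$ entries in each one-dimensional subspace $\F_q g$. Applying Lemma~\ref{cover} to the maps $z\mapsto zg$, with $g$ running over such a list, we obtain the following.

\begin{lemma}\label{tilcol}
A tiling of size $N>c$ and slack $\sigma$ gives a perfect $(N-c,c)$-coloring with $a=c-\sigma$.
\end{lemma}

Since $n=(b+a)/(q-1)$, we have $n=\lceil b/(q-1)\rceil$ exactly when $a<q-1$. So our aim is to increase the slack.

A \emph{difference} is a nonzero function $\gamma:C\to\F_q$ with $\sum_x\gamma_x=0$. Its \emph{vector} is $\sum_x\gamma_xx\in V$. A family $\cB$ of subsets of $C$, called \emph{blocks}, is \emph{closed} if
\begin{equation}\label{closed}
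|\{B\in\cB:\ \operatorname{supp}\gamma\subseteq B\}|\le w\Bigl(\sum_x\gamma_xx\Bigr)\qquad\text{for every difference }\gamma .
\end{equation}
Families may have repeated members. Let $S_B$ be the subspace spanned by the vectors $x-x'$ with $x,x'\in B$. If $C$ is affinely independent, then distinct differences have distinct nonzero vectors, and \eqref{closed} says that
\begin{equation}\label{strong}
w(g)\ge|\{B\in\cB:\ g\in S_B\}|\qquad\text{for all }g\neq0 .
\end{equation}
We can always pass to this situation.

\begin{lemma}\label{free}
Let $(V,w,C)$ be a tiling, let $m\ge|C|$, and let $e_x$, $x\in C$, be linearly independent vectors in $\F_q^m$. Put $w'(g,u)=w(g)$ and $C'=\{(x,e_x):x\in C\}$. Then $(V\times\F_q^m,w',C')$ is a tiling of size $q^mN$ and the same slack, and $C'$ is affinely independent. After identifying $C'$ with $C$, closed families remain closed.
\end{lemma}

\begin{proof}
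Both \eqref{til} and \eqref{closed} are unchanged, because $w'$ ignores the second component.
\end{proof}

\section{Auxiliary designs}\label{s:des}

Given a tiling of slack $\sigma$, define nonnegative integers $k,l,r$ by
\begin{equation}\label{klr}
c-\sigma=k(q-1)+l(p-1)+r,\qquad l(p-1)+r<q-1,\qquad r<p-1 .
\end{equation}
We use \emph{long} blocks of size $q$ and \emph{short} blocks of size $p$. If $l=0$, in particular if $q=p$, there are no short blocks.

A \emph{frame} for the tiling consists of a power $\lambda\ge1$ of $q$ and a family of long and short blocks on $C\times\{1,\dots,\lambda\}$ such that
\begin{enumerate}
\item every block meets every fiber $\{x\}\times\{1,\dots,\lambda\}$ at most once;
\item every point lies in exactly $k$ long and $l$ short blocks;
\item for $x'\ne x$, at most $w(x'-x)$ of the blocks through any one point over $x$ meet the fiber over $x'$.
\end{enumerate}
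The fibers are needed because $k|C|/q$, the number of long blocks when $\lambda=1$, need not be an integer.

We use the following theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{Wil}. For a function $\mu$ on subsets of a set, its \emph{pair sums} are the numbers $\sum_{B\supseteq\{x,x'\}}\mu(B)$.

\begin{theorem}[\cite{GJ,Wil}]\label{signed}
Let $|X|\ge q+2$, and let $m$ be an integer-valued function on the $2$-subsets of $X$. Then $m$ is the function of pair sums of an integer-valued function on the $q$-subsets of $X$ if and only if every row sum $\sum_{x'\ne x}m(\{x,x'\})$ is divisible by $q-1$ and the sum of all values of $m$ is divisible by $\binom q2$.
\end{theorem}

\begin{proposition}\label{start}
There is $t_0=t_0(q)$ with the following property. Let $c=tv$, where $v\ge3q$ or $t\ge t_0$. Then there is a tiling that has a frame, whose size is $t$ times a power of $q$, and in which $C$ is affinely independent and $w\ge1$ everywhere. The same holds for $q=3$, $t=1$, and $v\in\{1,3,5,7\}$.
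\end{proposition}

\begin{proof}
In any tiling, the symmetric function $w(x'-x)$ on pairs of distinct points of $C$ has all row sums equal to $c-\sigma$. Hence $|C|(c-\sigma)$ is even. By \eqref{klr}, $r=0$ if $p=2$, and $r\equiv c-\sigma\pmod 2$ otherwise. So if $|C|>r$, there is an $r$-regular simple graph on $C$. We denote its adjacency function by $\Lambda$.

\emph{Case 1: $v\ge 3q$.} Let $V=\F_q^v$, let $C$ be the standard basis, and let $w\equiv t$. Then $N=tq^v$ and $c-\sigma=t(v-1)$, so $k\ge3$.

A \emph{star} at $x\in C$ is a multiset of $k$ long and $l$ short subsets of $C$, all containing $x$, which covers every other point at most $t$ times. To construct stars, write out $C\setminus\{x\}$ in a fixed order $t$ times, discard the last $r$ entries, cut the rest into consecutive segments of lengths $q-1$ and $p-1$, and add $x$ to each segment. The first two segments are disjoint. By symmetry, we obtain two facts. Any $r$ points can be the ones covered only $t-1$ times. Also, any two blocks that meet exactly in $x$, at least one of them long, lie in a common star.

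Consider the following linear system in unknowns $\pi_x(\mathcal S)$, for $\mathcal S$ a star at $x$, and $\mu(B)$, for $B$ a long or short subset of $C$:
\begin{equation}\label{system}
\sum_{\mathcal S}\pi_x(\mathcal S)=1,\qquad \sum_{\mathcal S}\pi_x(\mathcal S)\,\mathcal S(B)=\mu(B)\quad(x\in B).
\end{equation}
Here $\mathcal S(B)$ is the multiplicity of $B$ in $\mathcal S$. By symmetry, the uniform distributions $\pi_x$ give a solution in which all $\pi_x(\mathcal S)$ are positive. We claim that there is also a solution, possibly with negative entries, over the ring $R=\mathbb Z[1/p]$.

Fix a cyclic order on $C$. Give the weight $\mu=l/p$ to each interval of length $p$ and the weight $0$ to the other short sets. Subtract the pair sums of these weights from $t-\Lambda$. The resulting $R$-valued function has all row sums equal to $k(q-1)$, and its total is $vk(q-1)/2$. After multiplication by a large power of $p$, it satisfies the conditions of Theorem~\ref{signed}. So we can extend $\mu$ to the long sets, with values in $R$, so that the pair sums of $\mu$ are $t-\Lambda$.

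Fix $x$, and let $\mathcal S_0$ be a star at $x$ that covers each $y\ne x$ exactly $t-\Lambda(x,y)$ times. Consider $\nu=\mu-\mathcal S_0$ as a formal $R$-linear combination of the blocks through $x$. Its coefficients sum to zero over the long blocks, over the short blocks, and over all blocks containing any given $y\ne x$. To prove the claim, it is enough to show that $\nu$ lies in the $R$-module $\mathcal D$ generated by the differences of stars at $x$.

We drop $x$ from all blocks. For distinct $y,y'$ and a set $A$ that avoids them, where $A\cup\{y\}$ is a block, let $\varepsilon_A(y,y')$ be the formal difference $(A\cup\{y\})-(A\cup\{y'\})$. Suppose that $A'$ has size $q-2$ and is disjoint from $A\cup\{y,y'\}$. Exchanging $y$ and $y'$ in a star that contains $A\cup\{y\}$ and $A'\cup\{y'\}$ gives another star. Hence $\varepsilon_A(y,y')\equiv\varepsilon_{A'}(y,y')\pmod{\mathcal D}$. Since $v\ge3q$, any two sets $A$ admit a common $A'$. So the class $\varepsilon(y,y')$ of $\varepsilon_A(y,y')$ does not depend on $A$. Choosing $A$ to avoid three given points, we get $\varepsilon(y,y')+\varepsilon(y',y'')=\varepsilon(y,y'')$. Thus $\varepsilon(y,y')=\alpha(y)-\alpha(y')$ for some function $\alpha$. Any two sets of equal size are connected by exchanges of single elements, so the class of a block $B$ is $\sum_{y\in B}\alpha(y)+\beta_{|B|}$, where $\beta_{|B|}$ depends only on $|B|$. By the three vanishing properties of $\nu$, its class is zero. The claim is proved.

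The system \eqref{system} has integer coefficients and an $R$-solution, so its $R$-solutions are dense among its real solutions. Hence it has an $R$-solution with all $\pi_x(\mathcal S)\ge0$. Let $\lambda$ be a power of $q$ that clears the denominators. Assign each star $\mathcal S$ at $x$ to $\lambda\pi_x(\mathcal S)$ points of the fiber over $x$. Then a set $B$ occurs $\lambda\mu(B)$ times in the fiber over each $x\in B$. Matching these occurrences arbitrarily across the fibers produces the blocks of a frame.

\emph{Case 2: $2\le v<3q$ and $t$ is large.} Write $t=qt_1+t_2$ with $0\le t_2<q$. Let $V=\F_q^v\times\F_q$, let $C$ be the product of the standard basis with $\F_q$, and let $w(g,u)=t_1+t_2[u=0]$. This is a tiling of size $tq^v$ with $|C|=qv\ge q+2$. By Lemma~\ref{free}, we may make $C$ affinely independent, keeping $w\ge t_1$ and the values $w(x'-x)$.

We take $\lambda=1$. The short blocks are $l$ copies of a partition of $C$ into $p$-sets. Subtract their pair sums and $\Lambda$ from $w(x'-x)$, and call the result $m$. Its row sums are $k(q-1)$, its total is $\binom q2vk$, and its values differ from $t_1$ by at most $2q$. The family of all $q$-subsets of $C$ has the constant pair sum $\Gamma=\binom{qv-2}{q-2}$. The function $m-\Gamma\lfloor t_1/\Gamma\rfloor$ satisfies the conditions of Theorem~\ref{signed} and belongs to a finite set that depends only on $q$. So it is the function of pair sums of an integer function bounded in terms of $q$. Adding $\lfloor t_1/\Gamma\rfloor$ to the latter makes it nonnegative for large $t$. This gives the long blocks.

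\emph{Remaining cases.} We use the tiling of Case~1. For $v=1$, we have $k=l=0$, and the frame is empty. Let $q=3$ and $t=1$. For $v=3$ and $v=7$, take a Steiner triple system. For $v=5$, take $\lambda=3$ and assign to the three points over $x$ the three stars at $x$, which correspond to the partitions of $C\setminus\{x\}$ into pairs. Every triple occurs once in each of its fibers, and we match the occurrences.
\end{proof}

\section{Constructions}\label{s:con}

\subsection{A construction from latin hypercubes}

The first construction turns a frame into a closed family. For a finite set $F$, a \emph{latin hypercube} in $F^C$ is a subset that meets every axis-parallel line exactly once.

\begin{proposition}\label{latin}
Suppose that a tiling $(V,w,C)$ has a frame, $C$ is affinely independent, and $w\ge1$ everywhere. Then there is a tiling with the same slack, whose size is $N$ times a power of $q$, and which has a closed family with every point in exactly $k$ long and $l$ short blocks.
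\end{proposition}

\begin{proof}
Identify the fibers of the frame with an $\F_q$-space $F_1$. Let $F_2$ be a finite extension of $\F_q$, large enough to contain distinct elements $\kappa_x$ for $x\in C$ and distinct elements $\beta_B$ for the blocks $B$. Put $F=F_1\times F_2$. Replace each block $B=\{(x,f_x)\}_x$ by the blocks
\[
\{(x,\,f_x,\,\theta+\beta_B\kappa_x)\}_x,\qquad\theta\in F_2 .
\]
This is a frame on $C\times F$. Moreover, the $F_2$-components of any two points of a block determine $\theta$ and $\beta_B$, and hence the block.

Let $V'=V\times F^C$. We identify $(x,f)\in C\times F$ with $(x,fe_x)\in V'$, where $fe_x$ has $f$ in position $x$ and zeros elsewhere. Let $C'$ be the set of these points. For every $g\in V$, we will choose a function $L_g$ on $F^C$ that is a sum of $w(g)$ indicators of latin hypercubes, in such a way that $L_{zg}(zu)=L_g(u)$ for $z\in\F_q^*$. Put $w'(g,u)=L_g(u)$. Then
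\[
\sum_{x\in C}\sum_{f\in F}w'(y-x,\,u-fe_x)=\sum_{x\in C}w(y-x)=c,
\]
so $(V',w',C')$ is a tiling of size $N|F|^{|C|-1}$.

If $g$ is not the vector of a difference on $C$, we take $w(g)$ copies of the hyperplane $\sum_xu_x=0$. This applies to $g=0$, so the slack is preserved.

Otherwise, $g$ is the vector of a unique difference $\gamma$, with support $J$, say. It is enough to treat one $\gamma$ in each class of proportional differences and to extend $L$ by scaling. Two points lie in at most one block, so \eqref{closed} will hold once we ensure that
\begin{equation}\label{need}
L_g\Bigl(\sum_{x\in J}\gamma_xf_xe_x\Bigr)\ge1\quad\text{whenever the points $(x,f_x)$, $x\in J$, lie in one block.}
\end{equation}

Let $J=\{x,x'\}$, $\gamma_x=1$, and $\gamma_{x'}=-1$. The pairs $(f_x,f_{x'})$ in \eqref{need} form a bipartite graph of maximum degree at most $w(g)$. By K\"onig's theorem, it is covered by the graphs of $w(g)$ bijections $\pi:F\to F$. The latin hypercubes $\{u:\pi(u_x)+\sum_{y\ne x}u_y=0\}$ satisfy \eqref{need}.

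Let $|J|\ge3$. Write $u=(u',u'')\in F_1^C\times F_2^C$, and put
\[
a_x=\Bigl(\gamma_x\prod_{y\in J\setminus\{x\}}(\kappa_x-\kappa_y)\Bigr)^{-1}\quad(x\in J),\qquad a_x=1\quad(x\notin J).
\]
For every function $\varphi:F_2^C\to F_1$, the equations
\[
\sum_xa_xu''_x=0,\qquad\sum_xu'_x=\varphi(u'')
\]
define a latin hypercube. A point prescribed by \eqref{need} has $u''_x=\gamma_x(\theta+\beta_B\kappa_x)$ on $J$ and $u''_x=0$ elsewhere. It satisfies the first equation by Lagrange interpolation, because the polynomial $\theta+\beta_B X$ has degree less than $|J|-1$. Different prescribed points have different components $u''$, so $\varphi$ can be chosen to satisfy the second equation at all of them. We take $w(g)\ge1$ copies of this hypercube.
\end{proof}

\subsection{The splitting construction}

The next construction has two variants. The first rearranges the blocks. The second spends a partition into long blocks to raise the slack.

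\begin{proposition}\label{split}
Let $(V,w,C)$ be a tiling of slack $\sigma\ge1$ with $C$ affinely independent. Let $\cB$ be a closed family of long and short blocks, and let $\cM\subseteq\cB$ be a nonempty subfamily of pairwise disjoint blocks.
\begin{enumerate}
\item There are a tiling $(V',w',C')$ of size $qN$ and slack $\sigma$, a map $\rho:C'\to C$, and a closed family on $C'$ obtained by replacing each $B\in\cB$ with a partition of $\rho^{-1}(B)$ into sets of size $|B|$. For $B\in\cM$, the map $\rho$ is constant on each set of this partition.
\item If $\cM$ is a partition of $C$ into long blocks, then there are a tiling $(V',w',C')$ of size $qN$ and slack $\sigma+q-1$, a map $\rho:C'\to C$, and a closed family on $C'$ obtained by replacing each $B\in\cB\setminus\cM$ with a partition of $\rho^{-1}(B)$ into sets of size $|B|$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By \eqref{strong} and $\sigma\ge1$, we can write
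\[
w=w_0+1_{\{0\}}+\sum_{B\in\cM}1_{S_B\setminus\{0\}},
\]
where $w_0\ge0$ and $w_0(g)\ge|\{B\in\cB\setminus\cM:g\in S_B\}|$ for $g\ne0$.

Let $U=\F_q^{\cM\cup\{*\}}$, with standard basis $e_B$, $e_*$ and all-one vector $\one$, and let $V'=V\times U$. Define $w'$ by placing, for every $\alpha\in\F_q$,
\begin{itemize}
\item weight $w_0(g)$ at $(g,\alpha\one)$, for each $g\in V$;
\item weight $1$ at $(g,\alpha(\one-e_B))$, for each $B\in\cM$ and $g\in S_B\setminus\{0\}$;
\item weight $1$ at $(0,\alpha e_*)$.
\end{itemize}
Weights placed at the same point are added. The function $w'$ is invariant under nonzero scalars, its total is $qN$, and $w'(0)=\sigma$.

For each $B\in\cM$, partition $\F_q$ into sets $T_x$, $x\in B$, of size $q/|B|$, and choose $|B|$-to-one maps $\varphi_x:\F_q\to T_x$. Put
\[
M_x=\{u\in U:\ u_B=\varphi_x(u_B-u_*)\}\qquad(x\in B\in\cM),
\]
and put $M_x=\{u:u_*=0\}$ if $x$ is not covered by $\cM$. Let $C'=\{(x,u):u\in M_x\}$ and $\rho(x,u)=x$.

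Fix $u\in U$, let $d$ be one of the vectors $\one$, $\one-e_B$, $e_*$, and count the values of $\alpha$ with $u-\alpha d\in M_x$. If $x$ is not covered by $\cM$, the count is $1$, because $d_*=1$. If $x\in B\in\cM$ and $d_B=1$, the count is again $1$, because $u_B-u_*$ stays fixed while $u_B$ runs over $\F_q$. If $x\in B$ and $d\in\{\one-e_B,e_*\}$, the count is $|B|\,[u_B\in T_x]$. Therefore
\[
\sum_{x'\in C'}w'\bigl((y,u)-x'\bigr)=\sum_{x\in C}w(y-x)+\sum_{B\in\cM}\sum_{x\in B}[y-x\in S_B]\,\bigl(|B|\,[u_B\in T_x]-1\bigr).
\]
The condition $y-x\in S_B$ holds for all $x\in B$ or for none, and $u_B$ lies in exactly one $T_x$. So each inner sum vanishes, and $(V',w',C')$ is a tiling.

Now we define the new blocks. For $B\in\cM$ and $x\in B$, they are the nonempty intersections of $\{x\}\times M_x$ with the lines of direction $(0,e_*)$. Each of them has size $|B|$. For $B\notin\cM$ and each line $\ell\subseteq U$ of direction $\one$, we take $\rho^{-1}(B)\cap(V\times\ell)$. This set has exactly one point over each $x\in B$.

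It remains to check \eqref{closed}. Let $\gamma'$ be a difference whose support lies in a new block. If the block is of the first kind, then no other block contains the support. The vector of $\gamma'$ has the form $(0,\alpha e_*)$, and its weight is at least $1$. If the block is of the second kind, then $\gamma'$ projects to a difference $\gamma$ on $C$, with some vector $g\ne0$. The vector of $\gamma'$ has the form $(g,\alpha\one)$, and its weight is at least $w_0(g)$. The new blocks that contain $\operatorname{supp}\gamma'$ correspond to the blocks of $\cB\setminus\cM$ that contain $\operatorname{supp}\gamma$, and there are at most $w_0(g)$ of these.

2. Here every $T_x$ is a singleton, so no set $M_x$ depends on $u_*$. Repeat the construction with the coordinate $*$ deleted, that is, with $U=\F_q^{\cM}$, $e_*=0$, and $M_x=\{u:u_B\in T_x\}$. Keep only the blocks of the second kind. The counts of $\alpha$ and the proof of \eqref{closed} are the same. All $q$ weights of the third type now fall on the origin, so $w'(0)=w_0(0)+q=\sigma+q-1$.
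\end{proof}

\subsection{Changing the power of $p$}

So far the size has been multiplied only by powers of $q$. The last construction multiplies it by other powers of $p$ and uses up the short blocks. We need a variant of the multispreads of \cite{KM}.

\begin{lemma}\label{tail}
There is $\sigma_0=\sigma_0(q)$ with the following property. Let $q\le j<q+s$, $0\le l\le j$, and $\sigma\ge\sigma_0$. For $d\in W=\F_p^j$, let $h(d)$ be the number of nonzero entries among $d_1,\dots,d_l$. Then there are additive maps $\eta_1,\dots,\eta_m:\F_q\to W$ such that the function $T(d)=|\{(i,z):z\ne0,\ \eta_i(z)=d\}|$ satisfies
\[
T(d)=\sigma+l(p-1)-p\,h(d)\quad(d\ne0),\qquad T(0)\le q-p .
\]
\end{lemma}

\begin{proof}
In this proof, subspaces are taken over $\F_p$, and functions are restricted to $W\setminus\{0\}$. A map onto an $s$-dimensional subspace $H$ contributes $1_H$ to $T$ and nothing to $T(0)$. A map onto an $(s-1)$-dimensional subspace $K$ contributes $p1_K$ to $T$ and $p-1$ to $T(0)$.

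Let $\mathcal L$ be the integer span of the functions $1_H$ with $\dim H=s$. For subspaces $K\subset U$ with $\dim U=\dim K+2$, summing over the $p+1$ subspaces strictly between them gives
\begin{equation}\label{pencil}
\sum_{K\subsetneq H\subsetneq U}1_H=1_U+p1_K .
\end{equation}
Note that $j\ge s+1$. If $\dim K=s-1$, then \eqref{pencil} gives $p1_K\equiv-1_U\pmod{\mathcal L}$. Any two $(s-1)$-dimensional subspaces are joined by a chain in which consecutive members lie in a common $U$. So all these functions $p1_K$ have the same class $\kappa$ modulo $\mathcal L$. By \eqref{pencil} and induction on the dimension, the indicator of every subspace of dimension at least $s$ has its class in $\mathbb Z\kappa$. Summing $p1_K$ over the hyperplanes $K$ of an $s$-dimensional $H$ gives a multiple of $1_H$. Hence $\frac{q-1}{p-1}\kappa=0$.

The required function is $(\sigma-l)1_W+p\sum_{i\le l}1_{\{d:\,d_i=0\}}$. By the above, it can be written as
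\[
e\cdot p1_K+\sum_{\dim H=s}z_H1_H,\qquad 0\le e<\frac{q-1}{p-1},\quad z_H\in\mathbb Z .
\]
The sum of all the functions $1_H$ is a positive constant $\Gamma$. Fix such an expression for each $\sigma\in\{0,\dots,\Gamma-1\}$. For general $\sigma$, take the expression for its residue and add $\lfloor\sigma/\Gamma\rfloor$ to every $z_H$. For large $\sigma$, all coefficients become nonnegative, and $T(0)=e(p-1)\le q-p$.
\end{proof}

\begin{proposition}\label{last}
Let $(V,w,C)$ be a tiling of size $N>c$ and slack $\sigma\ge\sigma_0$, with $C$ affinely independent. Suppose that $c-\sigma=l(p-1)+r<q-1$ with $0\le r<p-1$, and that there is a closed family $\cB$ that is a union of $l$ partitions of $C$ into short blocks. Then for $q\le j<q+s$, there is a perfect $(p^jN-c,c)$-coloring with $a<q-1$.
\end{proposition}

\begin{proof}
Identify $W=\F_p^j$ with the field of order $p^j$, and fix an additive injection $\iota:\F_q\to W$. For $B\in\cB$, let $i(B)\le l$ be the number of its partition, and fix a bijection $\tau_B:B\to\F_p$. Put $E=\F_p^{\cB}\times\F_p^{\{l+1,\dots,j\}}$. Define $\pi:W\to E$ by
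\[
\pi(d)=\bigl((d_{i(B)})_{B\in\cB},\,d_{l+1},\dots,d_j\bigr),
\]
and let $\pi_B(d)$ be $\pi(d)$ with the coordinate $B$ replaced by $0$. If $x\in C$ lies in the blocks $B_1,\dots,B_l$, where $i(B_\nu)=\nu$, define $\delta_x:E\to W$ by
\[
\delta_x(u)=\bigl(u_{B_1}-\tau_{B_1}(x),\dots,u_{B_l}-\tau_{B_l}(x),\,u_{l+1},\dots,u_j\bigr).
\]
We apply Lemma~\ref{cover} to $G=V\times E$ and $C'=\{(x,u):x\in C,\ \delta_x(u)=0\}$.

Take a list of generators. By \eqref{strong}, we can let each block $B$ \emph{own} exactly one entry of the list in each one-dimensional subspace of $S_B$, so that no entry has two owners. For an entry $g$, put $\pi_g=\pi_B$ if $B$ owns $g$, and put $\pi_g=\pi$ if $g$ has no owner. We use the additive maps
\[
z\mapsto\bigl(zg,\ \pi_g(\alpha\iota(z))\bigr)\quad(g\text{ in the list},\ \alpha\in W),\qquad z\mapsto\bigl(0,\ \pi(\eta_i(z))\bigr)\quad(1\le i\le m),
\]
where the maps $\eta_i$ come from Lemma~\ref{tail}.

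Fix $(y,u)\in G$, and consider a pair $(g,z)$ with $z\ne0$ and $x=y+zg\in C$. As $\alpha$ varies, $\alpha\iota(z)$ runs over $W$. If $g$ is not owned by a block containing $x$, then $\delta_x(u+\pi_g(d))=\delta_x(u)+d$, so exactly one $\alpha$ leads into $C'$. If $g$ is owned by a block $B\ni x$, then the component $i(B)$ of $\delta_x$ does not move, and $p\,[u_B=\tau_B(x)]$ values of $\alpha$ lead into $C'$. For a given $B$, such exceptional pairs exist only if $y$ lies in the affine span of $B$. In that case, there is exactly one for each $x\in B\setminus\{y\}$.

Let $y\notin C$. There are $c$ pairs $(g,z)$. The $p$ exceptional pairs of a block contribute $p$ in total, and the maps $\eta_i$ contribute nothing. So the count in Lemma~\ref{cover} is $c$.

Let $y\in C$ and $d=\delta_y(u)$. There are $c-\sigma$ pairs. By affine independence, the exceptional ones come from the $l$ blocks through $y$. The $p-1$ pairs of the $\nu$th block contribute $p\,[d_\nu\ne0]$. So the count is
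\[
c-\sigma-l(p-1)+p\,h(d)+T(-d).
\]
This equals $c$ if $d\ne0$. If $d=0$, it equals $a=r+T(0)\le(p-2)+(q-p)<q-1$.

Finally, the mean of $p\,h(d)$ over $W$ is $l(p-1)$. Hence the total number $n$ of maps satisfies
\[
n(q-1)=(N-\sigma)p^j+\sum_{d\in W}T(d)=Np^j-\sigma-l(p-1)+T(0).
\]
Thus $b=n(q-1)-a=p^jN-c$.
\end{proof}

\section{Admissible parameters}\label{s:par}

We first put Propositions~\ref{start}, \ref{latin}, and~\ref{split} together.

\begin{proposition}\label{comb}
Let $c=tv$ be as in Proposition~\ref{start}. Then for every sufficiently large $K$, there is a tiling of size $tq^K$ with the following properties. The set $C$ is affinely independent, the slack satisfies $c-\sigma=l(p-1)+r<q-1$ with $0\le r<p-1$, and there is a closed family that is a union of $l$ partitions of $C$ into short blocks.
\end{proposition}

\begin{proof}
Propositions~\ref{start} and~\ref{latin} give a tiling $(V_0,w_0,C_0)$ of positive slack with a closed family $B_1,\dots,B_m$, in which every point lies in $k$ long and $l$ short blocks. Here $k,l,r$ are given by \eqref{klr}. Below, Lemma~\ref{free} is applied before each use of Proposition~\ref{split}.

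Give $B_i$ the label $i$, and let new blocks inherit the label of the block they replace. For $i=1,\dots,m$ in turn, apply Proposition~\ref{split}(1), with $\cM$ the family of blocks of label $i$. Let $\rho$ be the composite map from the current set $C$ to $C_0$. At every stage, the blocks of label $i$ partition $\rho^{-1}(B_i)$ into sets of size $|B_i|$. In particular, they are disjoint, so each step is legitimate. From step $i$ on, $\rho$ is constant on each block of label $i$.

At the end, every block lies over a single point of $C_0$. For each $x\in C_0$, number the long blocks $B_i\ni x$ from $1$ to $k$, and the short ones from $1$ to $l$. A block of label $i$ over $x$ receives the number that $B_i$ has at $x$. This divides the closed family into $k$ partitions of $C$ into long blocks and $l$ partitions into short blocks.

Now apply Proposition~\ref{split}(2) to the $k$ long partitions, one after another. At each step, the other partitions are replaced by partitions of the new set $C$. The slack grows by $k(q-1)$ in total, so by \eqref{klr} it becomes $c-l(p-1)-r$. The size is still $t$ times a power of $q$. A last application of Lemma~\ref{free} makes $C$ affinely independent and makes the exponent any sufficiently large $K$.
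\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Apply Lemma~\ref{tilcol} to the tiling of Proposition~\ref{comb}. The resulting coloring has $a=c-\sigma<q-1$, so $n=\lceil b/(q-1)\rceil$. For $q=3$ and $t=1$, an odd $c$ is either at least $3q$ or one of $1,3,5,7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was noted in the introduction. For sufficiency, put $c_0=\max(3qt_0,\ \sigma_0+q)$. Let $c\ge c_0$, and let $(b+c)/\gcd(b,c)$ be a power of $p$. Then $b+c=tp^M$, where $t$ is prime to $p$ and divides $c$. For fixed $c$, there are finitely many such $t$, so we may fix $t$ and assume that $M$ is large.

Write $c=tv$. Since $c\ge3qt_0$, we have $v\ge3q$ or $t\ge t_0$. Write $M=sK+j$ with $q\le j<q+s$. Proposition~\ref{comb} gives a tiling of size $tq^K$ and slack $\sigma>c-q\ge\sigma_0$. Proposition~\ref{last} turns it into a perfect $(b,c)$-coloring with $a<q-1$, that is, with $n=\lceil b/(q-1)\rceil$. Dummy coordinates give all larger $n$.
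\end{proof}

\begin{proof}[Proof of Corollary~\ref{oa}]
Put $b=(q-1)n$. Then $b+c=q(\tau+1)$, and the bound equals $q^nc/(b+c)$. If it is attained, it is an integer. Conversely, if it is an integer, then $(b+c)/\gcd(b,c)$ divides $q^n$. By Theorem~\ref{main}, $H(n,q)$ has a perfect $(b,c)$-coloring. Its first color has size $q^nc/(b+c)$, and it is an orthogonal array of strength $(b+c)/q-1=\tau$ by \cite[Section~3.1]{BKMTV}.
\end{proof}

\section{Conclusion}

Over an alphabet of prime-power size, and for each fixed large $c$, the two trivial necessary conditions describe the parameters of perfect $(b,c)$-colorings, apart from finitely many values of $b$. Three limitations remain.

First, Theorem~\ref{main} leaves out finitely many $c$ for each $q$. Some restriction is necessary: for $c=1$, the number $b+1$ must be a power of $q$ \cite{BKMTV}.

Second, the bound $b_0$ is enormous, because Lemma~\ref{free} is iterated. For example, Theorem~\ref{explicit} gives $(3^K-5,5)$-colorings with $a=0$ for all large $K$, but it does not decide the smallest case, $(22,5)$ in $H(11,3)$, which was asked about in \cite{BKMTV}.

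Third, all our constructions use a field structure on the alphabet. They say nothing about the case where $q$ is not a prime power.

\end{document}
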